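\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\SRM}{SRM}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\Ans}{Ans}
\DeclareMathOperator{\Live}{Live}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\setcol}[2]{\{#1 : #2\}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eq}{\mathrm{eq}}
\renewcommand{\setminus}{\smallsetminus}

\title[Spectra of model complete strongly minimal theories]{Recursive spectra of non-disintegrated model complete strongly minimal theories}
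\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which sets are recursive spectra of non-disintegrated model complete strongly minimal theories. For theories that are not locally modular, and also for flat theories, the spectra are exactly $[0,\alpha)$ for $\alpha\in\omega+2$, $[0,n]\cup\set{\omega}$ for $n\in\omega$, and $\set{\omega}$. This rules out the four sets left open by Andrews and Mermelstein. Once locally modular theories are allowed, the spectra are exactly the $\emptyset''$-limitwise monotonic subsets of $\omega+1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a complete strongly minimal theory which is not $\aleph_0$-categorical. By Baldwin and Lachlan \cite{BL}, its countable models form an elementary chain $\M_0\prec\M_1\prec\cdots\prec\M_\omega$. The spectrum $\SRM(T)\subseteq\omega+1$ records which members of the chain have recursive presentations. The problem of describing the possible spectra goes back to Goncharov \cite{Go78}. The classical examples are listed in \cite[Theorem 1.1]{AM21}. For model complete theories, Nies \cite{Ni99} proved that the spectrum is always $\Sigma^0_4$.

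Sharper restrictions have come from the pregeometry. Andrews and Medvedev \cite{AMed} treat disintegrated theories and modular groups in finite signatures, and Andrews and Lempp \cite{AL} treat several classes of disintegrated theories in infinite signatures. The work closest to ours is that of Andrews and Mermelstein \cite{AM} on model complete theories whose pregeometry is flat in the sense of Hrushovski \cite{Hr93}. They prove that the spectrum of such a theory is either one of the sets
\begin{equation}\label{list}
[0,\alpha)\quad(\alpha\in\omega+2),\qquad [0,n]\cup\set{\omega}\quad(n\in\omega),\qquad \set{\omega},
\end{equation}
all of which occur, or one of $\set{1}$, $\set{2}$, $\set{0,2}$, $\set{1,2}$. They leave open whether these last four occur.

We show that they do not, and we then remove the assumption of flatness, keeping only that the pregeometry is non-disintegrated. Call a function $f:\omega\to\omega+1$ \emph{$\emptyset''$-limitwise monotonic} if $\setcol{(i,t)\in\omega^2}{f(i)\geq t}$ is $\Sigma^0_3$. Equivalently, $f(i)=\sup_s g(i,s)$ for some $g\leq_T\emptyset''$. A subset of $\omega+1$ is $\emptyset''$-limitwise monotonic if it is empty or is the range of such a function.

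\begin{theorem}\label{main}
Let $S\subseteq\omega+1$.
\begin{enumerate}[(a)]
\item $S$ is the spectrum of a model complete strongly minimal theory which is not locally modular if and only if $S$ appears in \eqref{list}. The same holds with ``flat'' in place of ``not locally modular''.
\item $S$ is the spectrum of a non-disintegrated model complete strongly minimal theory if and only if $S$ is $\emptyset''$-limitwise monotonic. If such an $S$ is nonempty, the theory can be taken to be interdefinable with the theory of a vector space with constants over a locally finite field.
\end{enumerate}
\end{theorem}

Every finite set, and every $\Sigma^0_4$ set containing $\omega$, is $\emptyset''$-limitwise monotonic. So the geometric hypothesis in (a) cannot be weakened to non-disintegration, and the bound of Nies is attained by modular strongly minimal theories. The theories in (b) have infinite signatures. One case of the problem for arbitrary model complete strongly minimal theories is not settled here: we do not decide whether a disintegrated one can have as its spectrum an infinite subset of $\omega$ which is not $\emptyset''$-limitwise monotonic.

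Part (a) is proved in section \ref{sec:closures}. We keep the going-down method of \cite{AM}, and replace its flatness calculations by the theorem that pseudofinite strongly minimal theories are locally modular. Section \ref{sec:upper} gives the upper bound in (b). The examples for (b) require some linear algebra (section \ref{sec:linear}) and a priority argument (sections \ref{sec:construction} and \ref{sec:verification}).

\section{Background}

Theories are complete and signatures are recursive and relational. Recursive structures have universe $\omega$. Dimension and independence refer to the pregeometry given by $\acl$. If the prime model has dimension $p$, then $\M_k$ has dimension $p+k$. An infinite algebraically closed subset of a strongly minimal structure is an elementary substructure.

As in \cite{AM}, flat pregeometries are by convention non-disintegrated. The only other property of flatness that we need is that a flat theory interprets no infinite group \cite{Hr93}. A theory is \emph{pseudofinite} if each of its sentences has a finite model.

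\begin{fact}[{Hrushovski \cite{Hr92}; Pillay \cite[Corollary 1.2]{Pi14}}]\label{fact:psf}
A pseudofinite strongly minimal theory is locally modular.
\end{fact}

\begin{fact}[{\cite{Hr87,HP}; see \cite[Chapters 4 and 5]{Pi96}}]\label{fact:group}
Let $\U$ be a large saturated model of a non-disintegrated locally modular strongly minimal theory. There are a finite tuple $\bar e$, an $\bar e$-definable strongly minimal abelian group $G$ in $\U^{\eq}$, and an $\bar e$-definable relation $\rho\subseteq\U\times G$ whose fibers over both coordinates are finite and nonempty. For $g_1,\dots,g_m\in G$,
\[
G\cap\acl^{\eq}(\bar e,g_1,\dots,g_m)=\sum_{i=1}^m \bigl(G\cap\acl^{\eq}(\bar e,g_i)\bigr).
\]
\end{fact}

The displayed equality expresses that closure in $G$ is linear span over the quasi-endomorphisms. Fact \ref{fact:group} implies that flat theories are not locally modular.

\begin{fact}[{\cite[Section 3]{AM}}]\label{fact:down}
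Let $\N$ be a recursive strongly minimal structure and let $\M\preceq\N$.
\begin{enumerate}[(a)]
\item If $\M$ is a $\Delta^0_2$ subset of $\N$ and has an infinite r.e.\ subset, then $\M$ has a recursive presentation.
\item If $\N$ has finite dimension and its theory is model complete, then $\M$ is a $\Delta^0_2$ subset of $\N$.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite{An11a,An11b,AM21}; see \cite[Theorem 1]{AM}}]\label{fact:examples}
Each set in \eqref{list} is the spectrum of a flat model complete strongly minimal theory.
\end{fact}

\begin{fact}[Nies \cite{Ni99}]\label{fact:nies}
If $T$ is model complete and strongly minimal, then $\SRM(T)\cap\omega$ is $\Sigma^0_4$.
\end{fact}

From now on we shorten ``$\emptyset''$-limitwise monotonic'' to ``l.m.''

\begin{lemma}\label{lem:lm}
A nonempty $S\subseteq\omega+1$ is l.m.\ if and only if $S\cap\omega$ is $\Sigma^0_4$ and there is an l.m.\ function $\kappa:\omega\to S$ with $\kappa(k)\geq\min(k,\sup S)$ for all $k$. In particular, a set $S$ with a largest element is l.m.\ if and only if $S\cap\omega$ is $\Sigma^0_4$.
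\end{lemma}

\begin{proof}
Suppose $S=\ran f$ with $f$ l.m. Then $S\cap\omega$ is $\Sigma^0_4$. Given $k$, use $\emptyset''$ to find an $i$ with $f(i)\geq\min(k,\sup S)$, and let $\kappa(k)=f(i)$.

Conversely, write $S\cap\omega=\setcol{k}{\exists e\,P(k,e)}$ with $P$ a $\Pi^0_3$ relation. For finite $k\leq\sup S$, let $f(k,e)$ be $k$ if $P(k,e)$ holds and $\kappa(k)$ otherwise. Then $f(k,e)\geq t$ if and only if either $t\leq k$, or $P(k,e)$ fails and $\kappa(k)\geq t$. This is $\Sigma^0_3$, and $S\cap\omega\subseteq\ran f\subseteq S$. Add the value $\omega$ if $\omega\in S$. For the last statement, take $\kappa$ constant.
\end{proof}

\section{Infinite closures without flatness}\label{sec:closures}

To apply Fact \ref{fact:down} we need infinite r.e.\ subsets of small models. As in \cite{AM}, we get them by closing a finite set under finitely many algebraic formulas. We read the formulas off a sentence with no finite model, which works even when the small model has dimension $0$.

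\begin{theorem}\label{thm:initial}
Let $T$ be model complete, strongly minimal and not pseudofinite. Then $\SRM(T)\cap\omega$ is an initial segment of $\omega$.
\end{theorem}

\begin{proof}
Let $\N\models T$ be recursive and of finite dimension, and let $\M\preceq\N$. By Fact \ref{fact:down}, it suffices to find an infinite r.e.\ subset of $\M$.

Fix $\chi\in T$ with no finite model, written using $\neg$, $\wedge$ and $\exists$. By strong minimality there is a number $B$ such that, for every subformula $\exists x\,\psi(x,\bar y)$ of $\chi$ and every $\bar a$, either $\psi(\M,\bar a)$ or its complement has at most $B$ elements. For each such subformula put
\[
\psi^*(x,\bar y):=\psi(x,\bar y)\wedge\exists^{\leq B}x'\,\psi(x',\bar y).
\]
Choose $X\subseteq\M$ of size $B+1$. Let $Y$ be the least superset of $X$ which contains $\psi^*(\N,\bar a)$ for all of these $\psi$ and all $\bar a$ from $Y$. Then $Y\subseteq\acl(X)\subseteq\M$. Each of the finitely many formulas $\psi^*$ is equivalent to an existential formula, so $Y$ is r.e.

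Suppose that $\bar a$ is from $Y$ and $\psi(\M,\bar a)$ is nonempty. If this set has at most $B$ elements, it is contained in $Y$. Otherwise it omits at most $B$ elements, so it meets $X$. In either case it meets $Y$. By induction on subformulas, as in the Tarski--Vaught test, the substructure $Y$ and the structure $\M$ agree on every subformula of $\chi$ with parameters from $Y$. Hence $Y\models\chi$, and so $Y$ is infinite.
\end{proof}

\section{Recognizing models of locally modular theories}\label{sec:upper}

For a model complete $T$ with a recursive model, the statement that a given recursive structure satisfies $T$ is $\Pi^0_3$ on its face. We use the group of Fact \ref{fact:group} to replace it with a $\Sigma^0_3$ condition.

\begin{lemma}\label{lem:recognize}
Let $T$ be model complete, strongly minimal, locally modular and non-disintegrated, and suppose that $\SRM(T)$ is infinite. There is a $\Sigma^0_3$ set of indices of recursive models of $T$ which includes the indices of all recursive models of large enough dimension.
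\end{lemma}

\begin{proof}
Take $\U,\bar e,G,\rho$ as in Fact \ref{fact:group}, and $a\notin\acl(\bar e)$. Every model of dimension greater than $\dim(\bar e)$ realizes the type of $\bar ea$. Since one such model is recursive, the set $\Theta$ of existential formulas true of $\bar ea$ is r.e., as is the set of existential sentences in $T$.

Choose a formula $\alpha(x,y,z,\bar u)$ such that $\alpha(x,y,z,\bar e)$ defines
\[
\exists g,g'\in G\ \bigl(\rho(x,g)\wedge\rho(y,g')\wedge\rho(z,g-g')\bigr).
\]
We may assume that, for some $B$, it has at most $B$ solutions $z$ for all values of $x,y,\bar u$. For $l\leq B$ let $\varepsilon_l(x,y,\bar u,z_1,\dots,z_l)$ be an existential formula which says in $T$ that $z_1,\dots,z_l$ list the solutions. Then $T$ contains the $\forall\exists$ sentence
\[
\chi:=\forall x,y,\bar u\ \bigvee_{l\leq B}\exists\bar z\,\varepsilon_l(x,y,\bar u,\bar z).
\]

Given a recursive structure $\A$ and a tuple $\bar e'$ in it, call $x\in\A$ \emph{good} if $\A\models\theta(\bar e',x)$ for all $\theta\in\Theta$. Consider the following conditions on $\A$, $\bar e'$ and an element $b\in\A$.
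\begin{enumerate}[(i)]
\item $\A\models\chi$, and every existential sentence true in $\A$ is in $T$.
\item $b$ is good.
\item For each $x\in\A$, either $x$ is good, or all entries of $\bar z$ are good whenever $\A\models\varepsilon_l(x,b,\bar e',\bar z)$.
\end{enumerate}
These conditions are $\Pi^0_2$, as is totality of an index. So the set of indices for which suitable $\bar e',b$ exist is $\Sigma^0_3$.

Suppose $\A\models T$ and $\bar e'b$ has the type of $\bar ea$. Every element outside $\acl(\bar e')$ is good. If $x\in\acl(\bar e')$, then every solution of $\alpha(x,b,z,\bar e')$ is interalgebraic with $b$ over $\bar e'$, so it is good. Thus (i)--(iii) hold.

Conversely, assume (i)--(iii). By (i) we may regard $\A$ as a substructure of $\U$. Existential formulas true in $\A$ are true in $\U$, so by model completeness $\bar e'x$ has the type of $\bar ea$ whenever $x$ is good. By (ii) we may therefore assume $\bar e'=\bar e$. If $x$ is good, then $\acl(\bar e,x)\subseteq\A$. Indeed, for any algebraic formula over $\bar ex$, the statement that $\bar v$ lists its solutions has an existential form $\theta(\bar e,x,\bar v)$, and $\exists\bar v\,\theta$ belongs to $\Theta$. In the same way, $\A\models\chi$ implies that $\alpha(x,y,\U,\bar e)\subseteq\A$ for all $x,y\in\A$.

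Let $H=\setcol{g\in G}{\rho(x,g)\text{ for some }x\in\A}$. If $g,g'\in H$, then every $z$ with $\rho(z,g-g')$ lies in $\A$. So $H$ is a subgroup, and $\A$ is the full preimage of $H$ under $\rho$. Let
\[
H_0=\setcol{g\in G}{G\cap\acl^{\eq}(\bar e,g)\subseteq H}.
\]
By Fact \ref{fact:group}, $G\cap\acl^{\eq}(\bar e,H_0)\subseteq H$, and therefore $G\cap\acl^{\eq}(\bar e,H_0)=H_0$. Also, if $x$ is good and $\rho(x,g)$ holds, then $g\in H_0$. Fix $g'$ with $\rho(b,g')$, so $g'\in H_0$. For any $g\in H$, condition (iii) puts $g$ or $g-g'$ in $H_0$, and either way $g\in H_0$. Thus $H=H_0$ is algebraically closed in $G$ over $\bar e$. It follows that $\A$ is algebraically closed in $\U$. Being infinite, it is a model of $T$.
\end{proof}

\begin{theorem}\label{thm:upper}
If $T$ is model complete, strongly minimal and non-disintegrated, then $\SRM(T)$ is l.m.
\end{theorem}

\begin{proof}
By Fact \ref{fact:nies} and Lemma \ref{lem:lm}, we may assume that $\SRM(T)$ is an infinite subset of $\omega$. If $T$ is not locally modular, then $\SRM(T)=\omega$ by Fact \ref{fact:psf} and Theorem \ref{thm:initial}. So assume that $T$ is locally modular, and let $p$ be the dimension of its prime model.

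In a model of $T$, we have $x\in\acl(\bar a)$ exactly when $x$ satisfies an existential formula over $\bar a$ with finitely many solutions. Hence independence is $\Pi^0_2$ and ``the dimension is at least $t$'' is $\Sigma^0_3$, uniformly in a recursive model. Given $k$, use $\emptyset''$ to find an index, in the set given by Lemma \ref{lem:recognize}, of a model $\A_k$ of dimension at least $p+k$. Then $\kappa(k)=\dim(\A_k)-p$ is as required in Lemma \ref{lem:lm}.
\end{proof}

\section{Relocating finite subspaces}\label{sec:linear}

Our examples will be built by placing finite structures in a vector space and repeatedly moving them. This section describes two ways to move them. Both change linear dependence in a controlled way, and both allow relation symbols to be reinterpreted so that no atomic fact is lost.

\subsection{Frames}

Let $K$ be a recursive algebraic closure of $\mathbb F_2$, and let $\Omega$ be the $K$-vector space with basis $c_0,c_1,\dots,e_0,e_1,\dots$. The $c_l$ will serve as constants. We identify $K^D$ with the span of $e_0,\dots,e_{D-1}$.

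\begin{definition}
A \emph{frame} is a pair $\Gamma=(F,C)$, where $F\subseteq K$ is a finite field and $C$ is the $F$-span of $c_0,\dots,c_{l-1}$ for some $l$. We write $(F,C)\leq(F',C')$ if $F\subseteq F'$ and $C\subseteq C'$. The \emph{$\Gamma$-type} of $\bar x\in\Omega^m$ is the set of pairs $(\lambda,c)\in F^m\times C$ with $\lambda\cdot\bar x=c$. We put
\begin{align*}
\Rel_\Gamma(\bar x)&=\setcol{\lambda\in F^m}{\lambda\cdot\bar x\in C},\\
W_\Gamma(\bar x)&=\setcol{u\in K^m}{\lambda\cdot u=0\text{ for all }\lambda\in\Rel_\Gamma(\bar x)},
\end{align*}
and $\rk_\Gamma(\bar x)=\dim_K W_\Gamma(\bar x)$. The tuple is \emph{$\Gamma$-independent} if $\rk_\Gamma(\bar x)=m$.
\end{definition}

If the entries of $\bar x$ are written as columns in an $F$-basis of $\Omega/C$, then $W_\Gamma(\bar x)$ is the $K$-span of the rows. So $\rk_\Gamma$ is $F$-linear dimension modulo $C$, and passing to a subtuple replaces $W_\Gamma(\bar x)$ by its coordinate projection. If $\Gamma\leq\Gamma'$, then the $\Gamma'$-type determines the $\Gamma$-type, and $\rk_{\Gamma'}\leq\rk_\Gamma$.

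For a finite field $F\subseteq K$, let $\sigma_F$ be the automorphism $x\mapsto x^{|F|}$ of $K$, acting on $K^m$ coordinatewise. For $u\in K^m$, let $\rk_F(u)$ be the dimension of the $F$-span of the entries of $u$, and let
\[
V^F_k(u)=\operatorname{span}_K\set{u,\sigma_Fu,\dots,\sigma_F^{k-1}u}.
\]
Spaces of this form are familiar as Gabidulin codes \cite{Ga85}, and the next lemma is standard.

\begin{lemma}\label{lem:moore}
We have $\dim V^F_k(u)=\min(k,\rk_F(u))$. If $k<\rk_F(u)$, then $V^F_k(u)\cap F^m=\set0$.
\end{lemma}

\begin{proof}
Write $\sigma=\sigma_F$. Each $\sigma^au$ satisfies the $F$-linear relations of $u$, so the dimension is at most $\rk_F(u)$. The vectors $\sigma^au$ for $a<\rk_F(u)$ are independent, because the Moore determinant of $F$-independent elements is nonzero \cite{Mo96}. Now suppose that $v=\sum_{a\leq b}\alpha_a\sigma^au$ lies in $F^m$, where $b<k$ and $\alpha_b\neq0$. Then $\sigma v=v$ is a nontrivial dependence among $u,\dots,\sigma^{b+1}u$. Hence $\rk_F(u)\leq b+1\leq k$.
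\end{proof}

\begin{definition}
Let $\Gamma=(F,C)\leq\Gamma'$, let $\bar x\in\Omega^m$, and let $k,h\in\omega$.
\begin{itemize}
\item $\bar x$ is \emph{$k$-regular} for $(\Gamma,\Gamma')$ if $W_{\Gamma'}(\bar x)=V_k^F(u)$ for some $u$ such that $\setcol{\lambda\in F^m}{\lambda\cdot u=0}=\Rel_\Gamma(\bar x)$.
\item $\bar x$ is \emph{$h$-thin} for $(\Gamma,\Gamma')$ if $W_{\Gamma'}(\bar x)\subseteq V^F_l(u)$ for some $u$ and $l$ with $l+h<\rk_F(u)$.
\end{itemize}
\end{definition}

Both properties depend only on the $\Gamma'$-type of $\bar x$. The definitions and Lemma \ref{lem:moore} give the following.

\begin{observation}\label{obs:regular}
Let $\bar x$ be $k$-regular for $(\Gamma,\Gamma')$. Then:
\begin{enumerate}[(a)]
\item every subtuple of $\bar x$ is $k$-regular;
\item $\rk_{\Gamma'}(\bar x)=\min(k,\rk_\Gamma(\bar x))$;
\item if $k\geq1$, then $\Rel_{\Gamma'}(\bar x)\cap F^m=\Rel_\Gamma(\bar x)$;
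\item if $k+h<\rk_\Gamma(\bar x)$, then $\bar x$ is $h$-thin.
\end{enumerate}
\end{observation}

\subsection{Resets and lifts}

Fix a frame $\Gamma=(F,C)$ and write $\sigma=\sigma_F$. Suppose we are given finitely many finite $F$-subspaces $P_i$ of $\Omega$ containing $C$, and $F$-linear maps $\Phi_i:P_i\to K^{D_i}$ which vanish on $C$. Choose an $F$-linear injection $\gamma$ of $\sum_iP_i$ into the $F$-span of all the $c_l$ which is the identity on $C$. Put
\[
g_i(x)=\gamma(x)+\Phi_i(x)\qquad(x\in P_i).
\]
Choose a frame $\Gamma^*=(F^*,C^*)\geq\Gamma$, with more constants than $\Gamma$, such that $C^*$ contains the range of $\gamma$ and $F^*$ contains all coordinates of all values of the $\Phi_i$. We call the maps $g_i$, together with $\Gamma^*$, a \emph{relocation over $\Gamma$}. All choices can be made effectively. Each $g_i$ is $F$-linear, injective and the identity on $C$, so it preserves $\Gamma$-types.

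For $R\subseteq\Omega^m$, let $R^*$ be the set of tuples which have the same $\Gamma^*$-type as $g_i(\bar x)$ for some $i$ and some $\bar x\in R\cap P_i^m$.

\begin{lemma}\label{lem:relocate}
\begin{enumerate}[(a)]
\item For $\bar x$ from $P_i$, the space $W_{\Gamma^*}(g_i\bar x)$ is the row space of the matrix with columns $\Phi_i(x_1),\dots,\Phi_i(x_m)$.
\item Suppose that $g_i(\bar x)$ is $0$-thin for $(\Gamma,\Gamma^*)$ for all $i$ and all $\bar x\in R\cap P_i^m$. Then for all $j$ and $\bar y\in P_j^m$, we have $\bar y\in R$ if and only if $g_j(\bar y)\in R^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\lambda\in(F^*)^m$, we have $\lambda\cdot g_i(\bar x)\in C^*$ if and only if $\lambda\cdot\Phi_i(\bar x)=0$. The matrix has entries in $F^*$, so (a) follows.

In (b), one direction is the definition of $R^*$. For the other, suppose that $g_j(\bar y)$ has the $\Gamma^*$-type of $g_i(\bar x)$, where $\bar x\in R\cap P_i^m$. For every $\lambda\in\Rel_{\Gamma^*}(g_i\bar x)$,
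\[
\lambda\cdot\gamma(\bar x)=\lambda\cdot g_i(\bar x)=\lambda\cdot g_j(\bar y)=\lambda\cdot\gamma(\bar y).
\]
So for each $l$, the vector of $c_l$-coordinates of $\gamma(\bar x)-\gamma(\bar y)$ lies in $W_{\Gamma^*}(g_i\bar x)\cap F^m$. This intersection is zero by thinness and Lemma \ref{lem:moore}. Hence $\gamma(\bar x)=\gamma(\bar y)$, and $\bar y=\bar x\in R$.
\end{proof}

We use two kinds of relocation.

\begin{definition}
A \emph{reset} to ranks $k_i$ uses $\Phi_i=(\sigma^aw_i)_{a<k_i}$, where $w_i:P_i\to K$ is $F$-linear with kernel $C$.

Suppose that $\Gamma'=(E,C')\geq\Gamma$, that $e=[E:F]$, and that each $P_i$ is an $E$-subspace containing $C'$. A \emph{lift} from $\Gamma'$ of width $D$ uses $\Phi_i=(\sigma^{ea}w_i,\sigma^{ea+1}w_i)_{a<D}$, where $w_i:P_i\to K$ is $E$-linear with kernel $C'$.
\end{definition}

\begin{lemma}\label{lem:moves}
Let $\bar x$ be a tuple from $P_i$. Regularity and thinness refer to $(\Gamma,\Gamma')$ for $\bar x$, and to $(\Gamma,\Gamma^*)$ for $g_i(\bar x)$.
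\begin{enumerate}[(a)]
\item After a reset, $g_i(\bar x)$ is $k_i$-regular.
\item After a lift, if $\rk_{\Gamma'}(\bar x)\leq D$, then
\[
W_{\Gamma^*}(g_i\bar x)=W_{\Gamma'}(\bar x)+\sigma W_{\Gamma'}(\bar x).
\]
In particular, if $\bar x$ is $k$-regular with $1\leq k\leq D$, then $g_i(\bar x)$ is $(k+1)$-regular.
\item After a lift, if $\bar x$ is $(h+1)$-thin or $\rk_{\Gamma'}(\bar x)>eD+1+h$, then $g_i(\bar x)$ is $h$-thin.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u=w_i(\bar x)$. Part (a) is immediate from Lemma \ref{lem:relocate}(a). For a lift, that lemma gives $W_{\Gamma^*}(g_i\bar x)=H+\sigma H$, where $H=V_D^E(u)$. The $E$-linear relations of $u$ are exactly $\Rel_{\Gamma'}(\bar x)$. Hence $H\subseteq W_{\Gamma'}(\bar x)$, and by Lemma \ref{lem:moore} equality holds when $\rk_{\Gamma'}(\bar x)\leq D$. For any $v$ we have $V_k^F(v)+\sigma V_k^F(v)\subseteq V^F_{k+1}(v)$, with equality if $k\geq1$. This proves (b) and the first case of (c). For the second case, note that $H+\sigma H\subseteq V^F_{eD+1}(u)$ and $\rk_F(u)\geq\rk_E(u)=\rk_{\Gamma'}(\bar x)$.
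\end{proof}

\section{The construction}\label{sec:construction}

Fix a nonempty l.m.\ set $S$. We build an increasing sequence of frames, a signature whose symbols denote unions of types over these frames, and structures $\N_i$ whose dimensions run through $S$.

The strategy is as follows. Level $r$ of the construction chooses the $(r+1)$st frame. It also presses finite parts of some of the $\N_i$ into a certain rank $t$, which is what bounds their dimensions. A competing recursive model of dimension $d$ must, at infinitely many levels, bring one of its first few elements into the span of its basis. Regularity prevents this when $t\neq d$. When $t=d$ it is prevented if the competitor committed itself before the lift that raised the rank to $d$. So before each lift we wait for some competitors. We arrange that the number waited for tends to infinity when $d\notin S$.

Revising relation symbols while keeping a finite diagram, and giving each model a finite amount of nonuniform advice, are established techniques in this area \cite{Ku80,KNS97}. We use the latter to control the saturated model, as Khoussainov, Nies and Shore do for the spectrum $[0,\omega)$.

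\subsection{Tasks}

For $i,n\in\omega$, put $I_{2i}=\set i$ and $I_{2n+1}=[0,n]$. Task $j$ concerns the structures $\N_i$ with $i\in I_j$. It has a starting rank $\beta_j$ and a target rank $\tau_j$.

\begin{lemma}\label{lem:tasks}
There are an l.m.\ function $f$ with range $S$ and a recursive sequence $(\beta_j)$ such that, with $\tau_j=\max_{i\in I_j}f(i)$:
\begin{enumerate}[(a)]
\item $\beta_j\leq\min(\tau_j,j+1)$, and $\beta_j\geq1$ unless $\tau_j=0$;
\item each $d\in\omega\setminus S$ equals $\beta_j$ for only finitely many $j$;
\item if $d\leq f(i)$ is finite, then $\beta_j\geq d$ for all but finitely many $j$ with $i\in I_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $S=\set0$, let everything be $0$. Otherwise let $s_1=\min(S\setminus\set0)$. Start with an l.m.\ function with range $S$, take its pointwise maximum with $s_1$, and insert a single value $0$ if $0\in S$. Call the result $f_0$. With $\kappa$ as in Lemma \ref{lem:lm}, put $f(2k)=\kappa(2k+2)$ and $f(2k+1)=f_0(k)$. Then $f$ has at most one zero, and $\tau_{2n+1}\geq\min(n+1,\sup S)$. Let $\beta_{2n+1}=\min(n+1,\sup S)$. Let $\beta_{2i}$ be $0$ if $f(i)=0$, and $\min(i+1,s_1)$ otherwise. Parts (a) and (c) are clear. A number occurring infinitely often among the $\beta_j$ is $s_1$ or $\max S$, which gives (b).
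\end{proof}

The \emph{levels} are the integers $r\geq1$. Fix a recursive assignment $r\mapsto j(r)<r$ taking each value infinitely often, and call $r$ a \emph{$j$-level} if $j(r)=j$. Note that $\beta_{j(r)}\leq r$. The relation $\tau_j\geq t$ is $\Sigma^0_3$, and cofiniteness of r.e.\ sets is $\Sigma^0_3$-complete. So there are uniformly r.e.\ sets $X_t$ such that
\begin{equation}\label{cof}
\tau_j\geq t\iff X_t\text{ contains all but finitely many $j$-levels}.
\end{equation}
Put
\[
q(r,t)=j(r)+\bigl|\setcol{r'<r}{j(r')=j(r)\text{ and }r'\notin X_t}\bigr|.
\]
Define $q_s(r,t)$ in the same way from the part $X_{t,s}$ of $X_t$ enumerated by stage $s$. Then $q_s(r,t)\geq q(r,t)$, with equality for large $s$.

Finally, list all pairs $(\A_n,\bar b_n)$ consisting of a partial recursive atomic diagram on $\omega$, in symbols $R_0,R_1,\dots$, and a finite, possibly empty, tuple from $\omega$. We call $n$ an \emph{opponent}.

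\subsection{Levels and their actions}

At any time, an initial segment $1,\dots,r^*$ of the levels is \emph{active}, and we have the following data.
\begin{itemize}
\item Frames $\Gamma_1\leq\dots\leq\Gamma_{r^*+1}$, where $\Gamma_r=(F_r,C_r)$ and $\Gamma_1=(\mathbb F_2,\set0)$. We write $\ell_r=3r|F_r|$.
\item A \emph{height} $t\leq r$ for each active level $r$.
\item Finitely many relation symbols. Each is \emph{owned} by an active level $r$ and is interpreted on $\Omega$ as a union of $\Gamma_{r+1}$-types.
\item For finitely many $i$, an injection $\pi_i$ from a finite initial segment of $\omega$ into $\Omega$. This is the current placement of $\N_i$.
\end{itemize}
Initially no level is active and there are no symbols or placements.

When a $j$-level $r$ \emph{acts}, it performs one of the following relocations over $\Gamma_r$, with $P_i=\ran\pi_i$.
\begin{itemize}
\item A reset, to rank $\beta_j$ for $i\in I_j$ and to rank $r$ for $i\notin I_j$. The height of level $r$ becomes $\beta_j$.
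\item A lift from $\Gamma_{r+1}$ of width $2r$. The height of level $r$ increases by $1$.
\end{itemize}
In either case we replace each $\pi_i$ by $g_i\circ\pi_i$ and set $\Gamma_{r+1}=\Gamma^*$. Each symbol $R$ owned by a level $\geq r$ is reinterpreted as $R^*$ and is now owned by $r$. All levels above $r$ become inactive. Level $r$ then issues, and owns, the following new symbols, in which $\bar w$ has length $\ell_{r+1}$.
\begin{itemize}
\item For each $\lambda\in F_{r+1}$ and $c\in C_{r+1}$, an \emph{operation symbol} for the relation
\[
z=x+\lambda y+c\ \text{ and $\bar w$ is $\Gamma_{r+1}$-independent}.
\]
\item For each $n<r$, a \emph{query} $Q(\bar x,\bar y,\bar w)$ to $n$, for the relation
\[
\bar x\bar w\text{ is $\Gamma_{r+1}$-independent}.
\]
Here $|\bar x|=|\bar b_n|$, and $\bar y$ is an unconstrained tuple of length
\[
\nu(n,r)=|F_r|^{|\bar b_n|}\,|C_r|+1.
\]
\end{itemize}
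These symbols are \emph{current} until some level $\leq r$ next acts. Symbols are numbered in the order in which they are issued, so the signature is recursive.

Some resets of $(2n+1)$-levels will be called \emph{special}. A special reset differs in one respect: for the level's current query $Q$ to $n$, we form $Q^*$ using only the spaces $P_i$ with $i\leq n$. We then say that $Q$ is \emph{cut}.

\subsection{The stages}

Opponent $n$ has \emph{answered} a query $Q$ to $n$ once we have found a tuple $\bar w$ for which the diagram $\A_n$ declares $Q(\bar b_n,0,1,\dots,|\bar y|-1,\bar w)$ true. For an active level $r$, let
\begin{itemize}
\item $\Ans_r$ be the set of $n<r$ which have answered some query issued by level $r$ since it last became active;
\item $\Live_r$ be the set of $n<r$ which have answered their current queries at all levels $r'$ with $n<r'<r$.
\end{itemize}
An active $j$-level $r$ of height $t$ \emph{requires attention} at stage $s$ if one of the following holds. The first that holds determines the action it requests.
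\begin{enumerate}
\item[(R1)] The pair $(\Ans_r,\Live_r)$ has changed since the latest reset of level $r$. It requests an ordinary reset.
\item[(R2)] We have $j=2n+1$, the latest reset of level $r$ was not special, $n\in\Live_r$, and $n$ has answered its current query at level $r$. It requests a special reset.
\item[(R3)] We have $1\leq t<r$ and $r\in X_{t+1,s}$, and every $n\in\Live_r$ with $n<q_s(r,t+1)$ has answered its current query at level $r$. It requests a lift.
\end{enumerate}

At stage $s\geq1$, first define or extend $\pi_i$ for each $i<s$, so that its range is a finite $F_{r^*+1}$-subspace which contains $C_{r^*+1}$ and has $\Gamma_{r^*+1}$-rank at least $s$. Next search $s$ steps for answers. Then let the least level requiring attention act as it requests. If there is none, make level $r^*+1$ active and let it act by an ordinary reset. Note that level $r$ acts only at stages $s\geq r$.

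\section{Recursion theoretic consequences}\label{sec:verification}

We first check that relocations respect the atomic diagrams under construction.

\begin{lemma}\label{lem:preserve}
For an existing symbol $R$ and a tuple $\bar a$ from $\dom\pi_i$, an action does not change the truth value of ``$\pi_i(\bar a)\in R$'', unless the action cuts $R$ at a $(2n+1)$-level with $n<i$.
\end{lemma}

\begin{proof}
We show along the way that, whenever $R$ is owned by a level $r$ of height $t$ and $\bar x\in R$:
\begin{enumerate}[(i)]
\item $\rk_{\Gamma_r}(\bar x)\geq\ell_r$;
\item either $\rk_{\Gamma_{r+1}}(\bar x)\geq\ell_{r+1}$, or $\bar x$ is $(r-t)$-thin for $(\Gamma_r,\Gamma_{r+1})$.
\end{enumerate}
Newly issued symbols satisfy both because of $\bar w$.

Suppose level $r$ acts. Symbols owned by lower levels are unions of $\Gamma_r$-types, so nothing changes for them. Let $R$ be owned by a level $r'\geq r$, and let $\bar x\in R$ be from $P_i$. Then $\rk_{\Gamma_r}(\bar x)\geq\ell_r$. If $r'>r$, we even have $\rk_{\Gamma_{r+1}}(\bar x)\geq\rk_{\Gamma_{r'}}(\bar x)\geq\ell_{r'}\geq\ell_{r+1}$. Since $g_i$ preserves $\Gamma_r$-types, (i) holds after the action.

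Let $t'$ be the new height. We claim that $g_i(\bar x)$ is $(r-t')$-thin. For a reset this follows from Lemma \ref{lem:moves}(a) and Observation \ref{obs:regular}(d), as $\ell_r>2r$. For a lift it follows from (ii) and Lemma \ref{lem:moves}(c), as $\ell_{r+1}>2r[F_{r+1}:F_r]+1+r$. So (ii) holds after the action. Lemma \ref{lem:relocate}(b) now shows that truth values are preserved. If $R$ is being cut, apply that lemma to the spaces $P_i$ with $i\leq n$.
\end{proof}

\begin{lemma}
Every level is eventually active forever, and acts only finitely often.
\end{lemma}

\begin{proof}
Suppose this holds below $r$. After the last action of a lower level, level $r$ becomes active and stays so. From then on $\Ans_r$ and $\Live_r$ are increasing subsets of $[0,r)$, so there are finitely many ordinary resets. Each is followed by at most one special reset before the next ordinary one. Each reset is followed by at most $r$ consecutive lifts.
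\end{proof}

From now on $\Gamma_r$ and $\nu(n,r)$ denote final values, and $t_r$ is the final height of level $r$. The symbols issued at the last action of a level are its \emph{final} symbols. Call $n$ \emph{faithful} if it answers its final query at every level $r>n$. A faithful $n$ belongs to the final values of $\Ans_r$ and $\Live_r$ for all $r>n$. By (R1), it already belongs to both at the last reset of level $r$. If $n$ is unfaithful, there are a level and a stage beyond which it belongs to no $\Live_r$.

\begin{lemma}\label{lem:heights}
For each $j$, the $\liminf$ of $t_r$ over the $j$-levels $r$ is $\tau_j$.
\end{lemma}

\begin{proof}
If $\tau_j$ is finite, then by \eqref{cof} infinitely many $j$-levels lie outside $X_{\tau_j+1}$. Since $\beta_j\leq\tau_j$, these have $t_r\leq\tau_j$.

We always have $t_r\geq\beta_j$. So let $\beta_j\leq t<\tau_j$; we show that $t_r\neq t$ for all large $j$-levels $r$. By Lemma \ref{lem:tasks}(a), $t\geq1$. By \eqref{cof}, $q(r,t+1)$ has a bound $q$ on the $j$-levels. If $r$ is a large enough $j$-level, then $t<r$, $r\in X_{t+1}$, and every $n<q$ in the final value of $\Live_r$ is faithful. If $t_r=t$, then (R3) would hold at all large stages and level $r$ would act again.
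\end{proof}

\subsection{The theory and its recursive models}

Let $K_\infty=\bigcup_rF_r$, and let $T_0$ be the theory of $K_\infty$-vector spaces with linearly independent constants $c_0,c_1,\dots$. It is complete, has quantifier elimination, and is strongly minimal, modular and non-disintegrated. Its prime model has dimension $0$, so $\M_k$ has dimension $k$. The notions of $\Gamma_r$-type, rank and regularity make sense in every model of $T_0$, and
\[
\dim(\bar x)=\min_r\rk_{\Gamma_r}(\bar x).
\]

The owner of a symbol never increases, so each symbol is reinterpreted finitely often. Its last interpretation is a finite union of $\Gamma_{r+1}$-types, where $r$ is its last owner, and so is given by a formula of $T_0$. Expand $T_0$ by these definitions, and let $T$ be the reduct to the new symbols.

For $\lambda\in F_{r+1}$ and $c\in C_{r+1}$, the graph of $x+\lambda y+c$ is obtained from a final operation symbol of level $r$ by existentially quantifying $\bar w$. So the graph of every term of $T_0$ is existentially definable in $T$, and hence so is every equation and inequation. By quantifier elimination for $T_0$, the theory $T$ is model complete and interdefinable with $T_0$.

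For each $i$ and $r$, the $\Gamma_r$-type of $\pi_i(\bar a)$ is eventually constant for every tuple $\bar a$. At the start of every late stage, $\ran\pi_i$ is made into an $F_r$-subspace containing $C_r$. The limiting types therefore make $\omega$ into a model of $T_0$. Let $\N_i$ be the corresponding model of $T$. Then $\N_i\models R(\bar a)$ if and only if $\pi_i(\bar a)\in R$ at all large stages.

\begin{lemma}\label{lem:final}
Let $r$ be a $j$-level. Regularity refers to $(\Gamma_r,\Gamma_{r+1})$.
\begin{enumerate}[(a)]
\item For $i<r$, let $\bar a_{i,r}$ list $\dom\pi_i$ at the last reset of level $r$. In $\N_i$ this tuple is $k$-regular, where $k=t_r$ if $i\in I_j$, and $k\geq r$ otherwise.
\item Let $R$ be reinterpreted at the last reset of level $r$. In a model of $T$, each tuple satisfying $R$ is $k$-regular for $k=t_r$ or for some $k\geq r$. If that reset cuts $R$, each such tuple is $t_r$-regular.
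\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:moves}(a), the last reset makes each tuple from $P_i$ $\beta_j$-regular if $i\in I_j$, and $r$-regular otherwise. It is followed by $t_r-\beta_j$ lifts of level $r$. At each of them the index of regularity lies between $1$ and $2r$, so by Lemma \ref{lem:moves}(b) it increases by $1$. Actions of higher levels preserve types over the frame of level $r$ and do not reinterpret its symbols. This proves (a). The same induction proves (b), since at each reinterpretation every tuple in $R^*$ has the type of the image of a tuple in $R$.
\end{proof}

\begin{lemma}\label{lem:dimension}
$\N_i$ has dimension $f(i)$.
\end{lemma}

\begin{proof}
The tuples $\bar a_{i,r}$ increase with $r$ and exhaust $\N_i$. At $2i$-levels $r$, Lemma \ref{lem:final}(a) gives $\dim(\bar a_{i,r})\leq t_r$. So $\dim(\N_i)\leq\tau_{2i}=f(i)$ by Lemma \ref{lem:heights}.

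Let $d\leq f(i)$ be finite. Every $j$ with $i\in I_j$ has $\tau_j\geq d$, and all but finitely many have $\beta_j\geq d$. By Lemmas \ref{lem:heights} and \ref{lem:final}(a), there is an $r_0>\max(i,d)$ such that, for all $r\geq r_0$, the tuple $\bar a_{i,r}$ is $k$-regular for some $k\geq d$. Since $\rk_{\Gamma_{r_0}}(\bar a_{i,r_0})\geq r_0$, we can choose a $\Gamma_{r_0}$-independent $d$-tuple from $\bar a_{i,r_0}$. By Observation \ref{obs:regular}(a),(b) and induction, it is $\Gamma_r$-independent for all $r\geq r_0$. So it is independent.
\end{proof}

\begin{lemma}\label{lem:recursive}
$\N_i$ is recursive.
\end{lemma}

\begin{proof}
Let $Y_n$ be the set of symbols which are ever cut at a $(2n+1)$-level. We claim that each $Y_n$ is recursive. If $n$ is unfaithful, then (R2) leads to only finitely many actions of $(2n+1)$-levels, and $Y_n$ is finite.

Suppose that $n$ is faithful, and let $Q$ be a query to $n$ issued by a $(2n+1)$-level $r$. It can be cut only while it is current. Consider the latest reset of level $r$ as of the end of the action that issued $Q$. If it was special, then (R2) does not apply to $r$ while $Q$ is current, so $Q\notin Y_n$. Otherwise $Q$ cannot remain current forever, since (R2) would then hold at all large stages. So we run the construction until $Q$ ceases to be current, and see whether it was cut. This proves the claim.

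To decide whether $\N_i\models R(\bar a)$, wait until $R$ has been issued and $\bar a$ lies in $\dom\pi_i$. If $R\in\bigcup_{n<i}Y_n$, also wait until $R$ has been cut. By Lemma \ref{lem:preserve}, the truth value of ``$\pi_i(\bar a)\in R$'' never changes afterwards.
\end{proof}

\subsection{Excluding the other dimensions}

Suppose that $\A_n$ is a model of $T$ and $\bar b_n$ is independent in it. Then $n$ is faithful: final queries keep their original meaning, and a suitable $\bar w$ exists because $\A_n$ is infinite and frames are finite.

\begin{lemma}\label{lem:finite}
If $d\in\omega\setminus S$, then $T$ has no recursive model of dimension $d$.
\end{lemma}

\begin{proof}
Suppose that $\A_n\models T$ has basis $\bar b=\bar b_n$ of length $d$. Then $n$ is faithful.

\smallskip
\noindent\textbf{Claim 1.} For all large $r$, if $t_r=d$, then $\beta_{j(r)}<d$ and $n<q(r,d)$.

\smallskip
If $j>n$ and $\beta_j\neq d$, this holds at every $j$-level, since $\beta_j\leq t_r$ and $q(r,d)\geq j$. By Lemma \ref{lem:tasks}(b), only finitely many $j$ remain. Fix one. We have $\tau_j\neq d$, since $\tau_j\in S$. If $\tau_j>d$, then by Lemma \ref{lem:heights} only finitely many $j$-levels have $t_r=d$. If $\tau_j<d$, then $\beta_j<d$, and by \eqref{cof} the number $q(r,d)$ tends to infinity along the $j$-levels. This proves Claim 1.

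\smallskip
Let $Z_r\subseteq\A_n$ be the $F_r$-span of $\bar b$ and $C_r$.

\smallskip
\noindent\textbf{Claim 2.} For all large $r$, if $z<\nu(n,r)$ and $z\in Z_{r+1}$, then $z\in Z_r$.

\smallskip
Let $r>\max(n,d)$ be large enough for Claim 1, and let $z$ be as stated. Thus $\rk_{\Gamma_{r+1}}(\bar bz)=d$. At the last reset of level $r$ we have $n\in\Ans_r$, so that reset reinterprets a query which $n$ has answered. The answering tuple includes $\bar bz$. By Lemma \ref{lem:final}(b), $\bar bz$ is $k$-regular, where $k=t_r$ or $k\geq r$. Hence
\[
d=\min(k,\rk_{\Gamma_r}(\bar bz)).
\]
If $k>d$, then $\rk_{\Gamma_r}(\bar bz)=d$, so $z\in Z_r$.

Otherwise $k=t_r=d$. By Claim 1, $d\geq1$ and the last action of level $r$ was a lift to height $d$. Let $s$ be the stage of this lift, and let $\Gamma'$ be the frame it lifted from. At stage $s$ we have $n\in\Live_r$ and $n<q(r,d)\leq q_s(r,d)$. By (R3), $n$ had answered its current query $Q$ at level $r$. The last interpretation of $Q$ is the relation $Q^*$ formed at this lift. So $\bar bz$ has the $\Gamma_{r+1}$-type of a tuple $g_i(\bar xy)$ in which $\bar x$ is $\Gamma'$-independent.

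Put $W=W_{\Gamma_{r+1}}(\bar bz)$, $W'=W_{\Gamma'}(\bar xy)$ and $\sigma=\sigma_{F_r}$. Since $d+1\leq2r$, Lemma \ref{lem:moves}(b) gives $W=W'+\sigma W'$. But $\dim W=d\leq\dim W'$, so $W=W'=\sigma W$. Write $z=\mu\cdot\bar b+c$ with $\mu\in F_{r+1}^d$ and $c\in C_{r+1}$. Then $W$ is the hyperplane annihilated by $(-\mu,1)$, and $\sigma W$ is the one annihilated by $(-\sigma\mu,1)$. Hence $\sigma\mu=\mu$, that is, $\mu\in F_r^d$. Observation \ref{obs:regular}(c) now gives $(-\mu,1)\in\Rel_{\Gamma_r}(\bar bz)$, so $z\in Z_r$. This proves Claim 2.

\smallskip
Let Claim 2 hold for all $r\geq r_0$. Since $|Z_{r_0}|<\nu(n,r_0)$, some $z<\nu(n,r_0)$ lies outside $Z_{r_0}$. As $\nu(n,r)$ is nondecreasing in $r$, this $z$ lies outside every $Z_r$. So $z\notin\acl(\bar b)$, although $\bar b$ is a basis.
\end{proof}

\begin{lemma}\label{lem:omega}
If $\omega\notin S$, then every recursive model of $T$ has finite dimension.
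\end{lemma}

\begin{proof}
Let the model be $\A_n$, with $\bar b_n$ empty, so that $n$ is faithful. Let $r$ be a $(2n+1)$-level. Its last reset is special, since otherwise (R2) would hold at all large stages. That reset cuts a query which $n$ has answered. By Lemma \ref{lem:final}(b), the first $\nu(n,r)$ elements of $\A_n$ have dimension at most $t_r$. Now $\nu(n,r)$ tends to infinity, so Lemma \ref{lem:heights} gives $\dim(\A_n)\leq\tau_{2n+1}$. This is finite because it belongs to $S$.
\end{proof}

We can now assemble the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
(a) Let $T$ be model complete, strongly minimal and not locally modular. By Fact \ref{fact:psf} and Theorem \ref{thm:initial}, $\SRM(T)\cap\omega$ is an initial segment of $\omega$. The subsets of $\omega+1$ with this property are exactly those in \eqref{list}. Flat theories are not locally modular, and by Fact \ref{fact:examples} they realize every set in \eqref{list}.

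(b) Necessity is Theorem \ref{thm:upper}. The empty set is realized by Fact \ref{fact:examples}. For a nonempty l.m.\ set $S$, the theory $T$ constructed above is model complete and interdefinable with $T_0$. Lemmas \ref{lem:dimension} and \ref{lem:recursive} give $S\subseteq\SRM(T)$. Lemmas \ref{lem:finite} and \ref{lem:omega} give $\SRM(T)\subseteq S$.
\end{proof}

Together with Fact \ref{fact:nies} and Lemma \ref{lem:lm}, this gives a statement with no geometric hypothesis.

\begin{corollary}
Suppose that $S\subseteq\omega+1$ is finite or contains $\omega$ as an element. Then $S$ is the spectrum of a model complete strongly minimal theory if and only if $S\cap\omega$ is $\Sigma^0_4$.
\end{corollary}

\end{document}
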